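\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\W}{\tilde{\mathcal W}}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\val}{\operatorname{val}}

\begin{document}

\title{On the low-temperature universality of\\ constrained exponential random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the constrained exponential random graph models that have been
solved, a typical graph settles into a simple shape as the tuning
parameter tends to infinity, and the limiting entropy is an
explicit function of the edge density. How much of this remains
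true for a general finite combination of subgraph densities? We
determine exactly which limiting entropies occur. Strictly within
the trivial bounds, they are the upper semicontinuous functions of
the edge density, and for rational coefficients they are the upper
semicomputable ones. We then construct a single model in which the
typical graph never settles: under cooling it returns again and
again to an $\eps$-neighborhood of every graphon of the given
density. Both results rest on a theorem that embeds an arbitrary
closed set of graphons in the ground states of a model. Finally,
no algorithm decides whether a model has a phase transition.
\end{abstract}

\section{Introduction}

By an \emph{energy} we mean a finite linear combination of
homomorphism densities,
\begin{equation}
Q(G)=q_1t(H_1,G)+\cdots+q_kt(H_k,G),
\end{equation}
where $H_1,\dots,H_k$ are finite simple graphs, not necessarily
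connected. The energy is \emph{rational} if all $q_i$ are
rational. Given an edge density $e$, a tolerance $\alpha>0$ and an
inverse temperature $\beta\ge0$, the constrained exponential model
of Kenyon and Yin \cite{KY} gives a simple graph $G_n$ on $n$
vertices the probability
\begin{equation}\label{model}
\mathbb P^{e,\beta}_{n,\alpha}(G_n)=
\exp\left[-n^2\left(\beta Q(G_n)+\psi^{e,\beta}_{n,\alpha}\right)\right]
\one_{|e(G_n)-e|<\alpha}.
\end{equation}
Letting first $n\to\infty$ and then $\alpha\to0$ produces the
limiting normalization constant $\psi^{e,\beta}$. One would like
to know what a typical graph looks like, and whether there are
phase transitions as $e$ and $\beta$ vary.

Much of what is known comes from the zero-temperature limit
$\beta\to\infty$. In repulsive models the typical graph converges
to a multipartite structure \cite{CD} \cite{YRF}. The phase
transition of \cite{KY} is found by computing
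$\lim_{\beta\to\infty}\psi^{e,\beta}$ and comparing it with the
entropy of an Erd\H{o}s-R\'enyi graph. Radin and Sadun \cite{RS}
obtained infinitely many phases of the edge-triangle model as
perturbations of its extremal graphs. Together with the analysis
of star models \cite{KRRS1} and of nearly Erd\H{o}s-R\'enyi
constraints \cite{KRRS2}, these examples suggest a general picture
in which the entropy is piecewise analytic and cooling selects a
ground state.

Extremal graph theory gives reasons for caution. Hatami and Norine
\cite{HN} proved that nonnegativity of a rational energy is
undecidable. Cooper, Kr\'al' and Martins \cite{CKM} proved that
every graphon is part of one that is determined by finitely many
densities, and the part can be almost everything \cite{KLNS}.
Grzesik, Kr\'al' and Lov\'asz \cite{GKL} forced families of
graphons with infinitely many real parameters. These papers do not
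treat entropy or temperature. For lattice models both are well
understood: Hochman and Meyerovitch \cite{HM} characterized the
entropies of multidimensional shifts of finite type, and Gibbs
states may fail to converge under cooling \cite{ER} \cite{CH}
\cite{GST}. We establish results of this kind for random graphs.

Our main results are (Theorem \ref{entropy}) a characterization of
the functions $e\mapsto\lim_{\beta\to\infty}\psi^{e,\beta}$, for
real and for rational energies, and (Theorem \ref{chaos}) a
rational energy whose typical graph passes near every graphon of
density $e$ at arbitrarily low temperatures. A consequence
(Corollary \ref{micro}) is that with two hard constraints the
entropy can be nowhere differentiable, or uncomputable, along a
segment in the interior of the attainable region. These results
follow from a construction of ground states, which also extends
\cite{CKM} and \cite{KLNS} from single graphons to arbitrary closed
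sets (Theorem \ref{ground}). We finish by showing that the
existence of a phase transition is undecidable (Theorem
\ref{undecidable}). The energies we build have many terms, of both
signs. They show what no general theory can rule out, and say
nothing about special cases such as the edge-triangle model.

\section{Background}\label{background}

We refer to \cite{L} for graph limits. A graphon is a symmetric
measurable function $h:[0,1]^2\to[0,1]$, and we freely replace
$[0,1]$ by another standard probability space. The compact space
of reduced graphons with the cut distance is $(\W,\delta_\square)$.
We use the same letter for a graphon and its class, and regard
finite graphs as graphons. Write $d_h(x)=\int h(x,y)\,dy$ for the
degree and $e(h)=\int d_h$ for the edge density. For a set $A$ of
positive measure, $\E_{x\in A}$ is the average over $A$, and $h[A]$
is the graphon induced on $A$ with normalized measure. The entropy
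is
\begin{equation}
S(h)=\iint S(h(x,y))\,dx\,dy,\qquad
S(t)=-\tfrac12\left(t\log t+(1-t)\log(1-t)\right).
\end{equation}
It is upper semicontinuous on $\W$. Energies are continuous, and
they form an algebra.

Building on \cite{CV} and \cite{CD}, Section 3 of \cite{KY} shows
that
\begin{equation}\label{var}
\psi^{e,\beta}=\max_{h:\,e(h)=e}\left(S(h)-\beta Q(h)\right),
\end{equation}
and that for small $\alpha$ and large $n$ a sample from
(\ref{model}) is close to the set of maximizers with overwhelming
probability. As in \cite{KY}, we speak of a phase transition when
$\psi^{e,\beta}$ fails to be analytic or the maximizer fails to be
unique. Zeros of a nonnegative energy are called \emph{ground
states}. If $Q\ge0$ on a closed set $F\subset\W$, then
\begin{equation}\label{cool}
\lim_{\beta\to\infty}\max_{h\in F}\left(S(h)-\beta Q(h)\right)
=\max\{S(h):h\in F,\ Q(h)=0\},
\end{equation}
where $\max\emptyset=-\infty$. Indeed, the inequality $\ge$ is
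clear. If the limit is finite, then any limit point of maximizers
has $Q=0$, and upper semicontinuity of $S$ gives $\le$.

We need the weak regularity lemma in dyadic form. Write
$u_{\mathcal P}$ for the average of $u$ over the products of cells
of a partition $\mathcal P$. There is a computable sequence
$l_1<l_2<\cdots$ such that every graphon $u$ has nested partitions
$\mathcal P_l$ into $2^l$ cells of equal measure with
\begin{equation}\label{reg}
\|u-u_{\mathcal P_{l_j}}\|_\square\le 1/j\qquad(j\ge1).
\end{equation}
To see this, take a partition $\mathcal R$ with
$\|u-u_{\mathcal R}\|_\square\le1/(6j)$ and at most $N_j$ classes,
where $N_j$ is explicit \cite[Chapter 9]{L}. Choose $m$ with
$N_j2^{-m}\le1/(6j)$. Cut each cell of $\mathcal P_{l_{j-1}}$ into
$2^m$ equal pieces, all but at most $N_j$ of which lie inside a
class of $\mathcal R$. Some step graphon on the new partition is
then within $1/(2j)$ of $u$. Since averaging contracts the cut
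norm, (\ref{reg}) follows.

We also use a few notions from computable analysis; see \cite{DM}.
A \emph{rational ball} in $\W$ is an open ball of rational radius
centered at a finite graph. A set is \emph{effectively closed} if
an algorithm lists rational balls whose union is its complement. A
function $f$ is \emph{upper semicomputable} if the sets
$\{f\ge r\}$ are effectively closed, by one algorithm that takes
the rational number $r$ as input. The same definitions apply in
cubes and in $\{0,1\}^\N$, where $\N=\{0,1,\dots\}$. A real number
is upper semicomputable if it is the infimum of a computable
sequence of rationals. Such a number need not be computable.

Cut distances between finite graphs can be computed to any
precision, and the sampling lemma supplies explicit finite nets in
$\W$. So when finitely many rational balls cover $\W$, this can be
confirmed in finite time; in the language of \cite{DM}, $\W$ is
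computably compact. In such spaces, images and preimages of
effectively closed sets under computable maps are effectively
closed, and the maximum of an upper semicomputable function over
an effectively closed set is upper semicomputable. These facts are
uniform in the algorithms involved and hold relative to an oracle.

Rational energies are computable functions. The entropy $S$ is
upper semicomputable, because it is the infimum over $k$ of the
Shannon entropy of the $k$-vertex random graph sampled from $h$,
divided by $k(k-1)$. Each of these computable functions is at least
$S$, by conditioning on the sampled points, and they converge to
$S$ \cite[Appendix D]{J}.

\section{Ground states}

Our plan is to devote a small fraction of the vertices to a
computation which inspects the graphon on the remaining vertices.
The computation takes a sequence $a\in\{0,1\}^\N$ as its
instructions. Number the rational balls of $\W$ effectively, and
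also the programs that list natural numbers. Let $K(a)$ be what is
left of $\W$ after removing the $i$th ball whenever $a_{2i}=1$, or
$i$ is listed by some program $p$ with $a_{2p+1}=1$. Put
\begin{equation}
\theta(a)=\sum_{i\ge0}a_i2^{-2i-1}.
\end{equation}
The map $\theta$ is injective. Every closed set is of the form
$K(a)$. Every effectively closed set is of the form $K(a^p)$,
where $a^p$ has a single $1$, in position $2p+1$, and
$\theta(a^p)$ is rational. For a finite set $D\subset[0,1]$ of
rationals, let $\W_D$ consist of the graphons whose degrees lie in
$D$ almost everywhere.

\begin{proposition}\label{sim}
Fix $D$ and a rational $\kappa\in(0,1)$. There are rational
energies $Q_0\ge0$ and $\tau$, a rational number $\mu$, and
computable numbers $c_1\in[0,2\kappa]$ and $c_2\in[0,\kappa]$ with
the following properties. Put
\begin{equation}\label{Qtheta}
Q_\theta=Q_0+(\tau-\theta)^2.
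\end{equation}
If $h$ is a ground state of $Q_{\theta(a)}$, then
$M=\{x:d_h(x)\in(1-\kappa)D+\mu\}$ has measure $1-\kappa$. The
\emph{main part} $u=h[M]$ satisfies $d_h=(1-\kappa)d_u+\mu$ on $M$,
and
\begin{equation}\label{eS}
e(h)=(1-\kappa)^2e(u)+c_1,\qquad S(h)=(1-\kappa)^2S(u)+c_2.
\end{equation}
For every $a$, the main parts of the ground states of
$Q_{\theta(a)}$ are exactly the elements of $K(a)\cap\W_D$.
\end{proposition}

The proof borrows three devices from the theory of finite
forcibility: recognizing parts by their degrees and forcing blocks
of geometrically decreasing size \cite{GKV} \cite{GKK}, and using
the density of $4$-cycles to exclude hidden structure \cite{CKM}.
The idea of enforcing an effectively closed condition by a machine
is modeled on \cite{Ho} and \cite{HM}.

We start with a form of the classical encoding of Turing machines
in predicate logic \cite{B}. A \emph{clause} is a disjunction of
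formulas $B_j(n,m)$, formulas $n=0$, and their negations, where
$n$ and $m$ stand for distinct variables. Enumerate $\N^2$ as
$(n_k,m_k)_{k\ge0}$, starting from $(0,0)$, following $(n,m+1)$ by
$(n+1,m)$, and following $(n,0)$ by $(0,n+1)$.

\begin{lemma}\label{logic}
Let $\mathcal C$ be an effectively closed set of tuples
$(B_3,\dots,B_8)$ of binary relations on $\N$, and let $B_2(n,m)$
be the relation $m=n+1$. There are $J\ge8$ and finitely many
clauses in $B_2,\dots,B_J$ such that
$(B_3,\dots,B_8)\in\mathcal C$ if and only if, for some relations
$B_9,\dots,B_J$, the clauses hold for all values of their
variables.
\end{lemma}

\begin{proof}
Introduce relations $L$ and $R$ with the rules
\begin{align*}
k=0,\ n=0&\ \Rightarrow\ L(k,n),\ R(k,n),\\
L(k,n),\ R(k,m+1)&\ \Rightarrow\ L(k+1,n+1),\ R(k+1,m),\\
L(k,n),\ R(k,m),\ m=0&\ \Rightarrow\ L(k+1,m),\ R(k+1,n+1).
\end{align*}
Using $B_2$, each rule is a pair of clauses. They force $L(k,n_k)$
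and $R(k,m_k)$ for all $k$.

There is a Turing machine with a one-sided tape which, started with
the six bits $B_j(n_k,m_k)$ in cell $k$ for every $k$, halts
exactly when $(B_3,\dots,B_8)\notin\mathcal C$. The content of a
cell is its symbol, together with the state if the head is there.
For each possible content $s$ introduce a relation $C_s(t,k)$,
meaning that cell $k$ holds $s$ at time $t$. Add clauses that
deduce the content at time $0$ from $L(k,n)$, $R(k,m)$, the bits
$B_j(n,m)$, and whether $k=0$. Add clauses that deduce the content
of a cell at time $t+1$ from the contents of that cell and its
neighbors at time $t$. Finally, add $\neg C_s(t,k)$ for every $s$
containing the halting state.

If the machine runs forever, the true enumeration and the true
history satisfy all clauses. Conversely, by induction, any
relations satisfying the clauses contain the true enumeration and
the true history, so the machine does not halt.
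\end{proof}

Next we explain how conditions on a graphon are turned into
energies. An \emph{expression} in $x_1,\dots,x_k$ is a rational
linear combination of functions
\[
\int\prod_{ij\in E(F)}h(x_i,x_j)\,dx_{k+1}\cdots dx_m,
\]
where $F$ is a simple graph on $\{1,\dots,m\}$ with no edge among
$1,\dots,k$. Sums, products and integrals of expressions are
expressions. We may also multiply by distinct factors $h(x_i,x_j)$,
provided that at least one variable of each factor is then
integrated. If $f$ is an expression, the integrals of $f^2$,
$h(x_1,x_2)f^2$ and $(1-h(x_1,x_2))f^2$ over all variables are
nonnegative rational energies. Therefore any finite list of
almost-everywhere conditions of the forms
\begin{equation}\label{forms}
f=0,\qquad h(x_1,x_2)f=0,\qquad(1-h(x_1,x_2))f=0
\end{equation}
is equivalent to the vanishing of one nonnegative rational energy.

\begin{proof}[Proof of Proposition \ref{sim}]
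We impose finitely many conditions of the forms (\ref{forms}), and
$Q_0$ will be the resulting energy. Null sets are ignored.

\medskip\noindent\emph{Step 1: what the machine checks.}
A binary relation $B_j$ encodes the real numbers
\[
\val_j(n)=\sum_{m\ge0}B_j(n,m)2^{-m-1}.
\]
Let $\chi_0=1,\chi_1,\dots$ be the Walsh functions on $[0,1]$. Thus
$\chi_n\chi_m=\chi_{n\oplus m}$, where $\oplus$ is binary addition
without carries. Define step functions
\begin{equation}\label{Ul}
U_l(x,y)=\sum_{k:\ n_k,m_k<2^l}\left(2\val_7(k)-1\right)
\chi_{n_k}(x)\chi_{m_k}(y).
\end{equation}
Let $\mathcal C$ be the set of $(B_3,\dots,B_8)$ such that:
\begin{itemize}
\item[(a)] $B_3$, $B_4$, $B_5$ are the graphs of $k\mapsto n_k$,
$k\mapsto m_k$, $k\mapsto n_k\oplus m_k$;
\item[(b)] $B_6(0,m)=0$ for odd $m$, so that
$\val_6(0)=\theta(a')$ with $a'_i=B_6(0,2i)$;
\item[(c)] every $U_l$ is a graphon, and for all $j\ge1$,
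\[
\delta_\square(U_{l_j},K(a'))\le1/j,\qquad
\val_8(0)\le t(C_4,U_{l_j})+4/j.
\]
\end{itemize}
By the facts in Section \ref{background}, a violation of any of
these is detected in finite time from finitely many bits. So
$\mathcal C$ is effectively closed. Take $J$ and the clauses from
Lemma \ref{logic}.

\medskip\noindent\emph{Step 2: the parts.}
Besides $M$ there will be $2J+2$ \emph{control parts} $X_j^\pm$,
$0\le j\le J$, each of measure $\mu=\kappa/(2J+2)$. For each
control part $P$ choose a rational $c_P\in(0,1)$ so that the numbers
\[
d_P=\mu(J+c_P)+\tfrac12(1-\kappa)\one_{P\in\{X_1^+,X_1^-\}}
\]
are distinct and lie outside $D'=(1-\kappa)D+\mu$.

Require that $d_h(x)$ be a root of the polynomial whose roots are
the $d_P$ and the elements of $D'$. Define $P=\{d_h=d_P\}$ and
$M=\{d_h\in D'\}$. By Lagrange interpolation the indicators of
these sets are expressions. So we can require $|P|=\mu$ for all
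$P$, and from now on we may restrict variables to parts and
average over parts. Require also that
\begin{itemize}
\item $\int_{M^c}h(z,y)\,dy=\mu$ for $z\in M$;
\item $h=0$ on $X_0^+\times X_0^-$ and on $X_0^\pm\times M$;
\item $\E_{z\in P}(h(y,z)-c_P)(h(y',z)-c_P)=0$ for $y,y'\in P$.
\end{itemize}
The last condition says that the symmetric kernel $h-c_P$ on $P$
has square zero as an operator, so $h=c_P$ on $P\times P$. The
first gives $d_h=(1-\kappa)d_u+\mu$ on $M$, and hence $u\in\W_D$.
Integrating $d_h$ gives the first formula in (\ref{eS}), with
$c_1=\mu\sum_Pd_P+\mu(1-\kappa)\le2\kappa$.

\medskip\noindent\emph{Step 3: the natural numbers.}
Write $Y=X_0^+$. On $X_i^\sigma\times X_j^{\sigma'}$ with $i\ne j$,
put $g=h$ if $\sigma=\sigma'$ and $g=1-h$ otherwise. Define
\[
\ell(x)=\E_{y\in X_1^+}g(x,y)\quad(x\in X_0^\pm),\qquad
\ell(y)=\E_{x\in Y}g(x,y)\quad(y\in X_j^\pm,\ j\ge1).
\]
For all $P=X_0^\pm$, all $P'=X_j^\pm$ with $j\ge1$, and $x\in P$,
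$y\in P'$, require
\begin{equation}\label{same}
g(x,y)(\ell(x)-\ell(y))=0,\qquad
\E_{y'\in P'}g(x,y')=\ell(x),\qquad
\E_{x'\in P}g(x',y)=\ell(y).
\end{equation}
For $y\in X_1^+$ and $z\in X_2^+$ require
\begin{equation}\label{succ}
h(y,z)(\ell(y)-2\ell(z))=0,\qquad
\E_{z'\in X_2^+}h(y,z')=\ell(y)/2,
\end{equation}
and finally require $\E_{x\in Y}\ell(x)=1/3$.

Call $s>0$ a level if $\{\ell=s\}$ has positive measure in some
control part. By (\ref{same}), at almost every control vertex
$\ell$ is zero or a level. Applying (\ref{same}) twice shows that
for a level $s$, the set $\{\ell=s\}$ has relative measure at least
$s$ in every control part. By (\ref{succ}), $s/2$ is then a level
too. The levels sum to at most $1$, so there is a largest level
$s$, and $s\le1/2$. Using the levels $s/2,s/4,\dots$ we get
\[
\tfrac13=\E_{x\in Y}\ell(x)\le s(1-s)+\sum_{i\ge1}(2^{-i}s)^2
=s-\tfrac23s^2,
\]
which forces $s=1/2$.

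Thus every control part $P$ is the union of the blocks
$P_n=P\cap\{\ell=2^{-n-1}\}$, $n\in\N$, and $P_n$ has relative
measure exactly $2^{-n-1}$. It follows that in (\ref{same}),
$g=\one_{n=m}$ on $P_n\times P'_m$, and that in (\ref{succ}), $h$ is
the indicator of the successor relation between blocks.

\medskip\noindent\emph{Step 4: the relations.}
Let $P\ne P'$ be control parts other than $X_0^\pm$. For
$x,x'\in Y$ and $z\in M$ consider the expressions
\[
r_{P,P'}(x,x')=\E_{y\in P}\E_{y'\in P'}\,g(x,y)h(y,y')g(x',y'),
\qquad
r_P(x,z)=\E_{y\in P}\,g(x,y)h(y,z).
\]
For $x\in Y_n$ and $x'\in Y_m$, the first is $\ell(x)\ell(x')$
times the average of $h$ on $P_n\times P'_m$. The second is
$\ell(x)$ times the average of $h(\cdot,z)$ on $P_n$. Require
\[
r_{P,P'}\left(\ell(x)\ell(x')-r_{P,P'}\right)=0,\qquad
r_P\left(\ell(x)-r_P\right)=0,
\]
so that all these averages are $0$ or $1$. Now $h$ is
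$\{0,1\}$-valued outside $M\times M$ and the squares $P\times P$.
This gives the second formula in (\ref{eS}), with
$c_2=\mu^2\sum_PS(c_P)\le\kappa$.

For $2\le j\le J$, let $B_j(n,m)$ be the value of $h$ between block
$n$ of $X_1^+$ and block $m$ of $X_j^+$. By Step 3, $B_2$ is the
successor relation. For $z\in M$ put $w_0(z)=1$, and for $n\ge1$
let $w_n(z)$ be $1$ or $-1$ according as $z$ is or is not joined to
block $n$ of $X_1^+$. For $x\in Y_n$ and $x'\in Y_m$ we have
\begin{align*}
\ell(x)\ell(x')B_j(n,m)&=r_{X_1^+,X_j^+}(x,x'),\\
\one_{n=0}&=\zeta(x):=8\ell(x)^3
 -2\,\E_{x''\in Y}\,r_{X_1^+,X_2^+}(x'',x),\\
\ell(x)\val_j(n)&=\nu_j(x):=\E_{y\in X_1^+}\E_{y'\in X_j^+}\,h(x,y)h(y,y'),\\
\ell(x)w_n(z)&=\zeta(x)\ell(x)+(1-\zeta(x))\left(2r_{X_1^+}(x,z)-\ell(x)\right).
\end{align*}
The right-hand sides are expressions, and every block has positive
measure. So after multiplication by powers of $\ell$, a polynomial
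identity in $B_j$, $\one_{n=0}$, $\val_j$ and $w_n$, demanded for
all values of the indices, is one condition of the form
(\ref{forms}). A clause is such an identity, and we impose the
clauses of Step 1. They ensure that $(B_3,\dots,B_8)\in\mathcal C$.

Put $\tau=4\,\E_{x\in Y}\zeta(x)\nu_6(x)$. This is a rational
energy, and under the conditions above it equals
$\val_6(0)=\theta(a')$. Hence $a'=a$ for a ground state of
$Q_{\theta(a)}$.

\medskip\noindent\emph{Step 5: reading the main part.}
In the same way we require, for all indices and $z\in M$,
\begin{gather}
\E_{z'\in M}w_n(z')=\one_{n=0},\qquad
B_3(k,n)B_4(k,m)B_5(k,i)\left(w_n(z)w_m(z)-w_i(z)\right)=0,\label{walsh}\\
B_3(k,n)B_4(k,m)\left(\E_{z',z''\in M}\,w_n(z')h(z',z'')w_m(z'')
-2\val_7(k)+1\right)=0,\label{coef}\\
\one_{n=0}\left(\val_8(n)-t(C_4,h[M])\right)=0.\label{c4}
\end{gather}
This completes the definition of $Q_0$.

Let $h$ be a ground state of $Q_{\theta(a)}$. By (\ref{walsh}) and
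(a), the functions $w_1,w_2,w_4,\dots$ are independent uniform
signs on $M$, and the $w_n$ are their products. Let $\mathcal P_l$
be the partition generated by the first $l$ signs. By (\ref{coef}),
$u_{\mathcal P_l}$ equals $U_l$ up to relabeling. By martingale
convergence, $u_{\mathcal P_l}$ tends in $L^2$ to
$u_\infty=\Pi u\Pi$, where $\Pi$ is conditional expectation given
all the signs and $u$ is regarded as an operator. Condition (c) and
(\ref{c4}) give
\[
u_\infty\in K(a),\qquad t(C_4,u)\le t(C_4,u_\infty).
\]
The singular values of $\Pi u\Pi$ are termwise at most those of
$u$, and $t(C_4,\cdot)$ is the sum of their fourth powers. So the
singular values agree, and $\|u_\infty\|_2=\|u\|_2$. Since
$u_\infty$ is an orthogonal projection of $u$ in $L^2(M\times M)$,
we conclude that $u=u_\infty\in K(a)$.

\medskip\noindent\emph{Step 6: every element occurs.}
Let $u\in K(a)\cap\W_D$, and place it on a set $M$ of measure
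$1-\kappa$. Choose partitions as in (\ref{reg}), and let $w_n$ be
the corresponding Walsh functions on $M$. Define $B_3,\dots,B_6$ by
(a) and (b) with $a'=a$. Choose $B_7$ and $B_8$ from binary
expansions so that (\ref{coef}) and (\ref{c4}) hold. Then (c)
follows from (\ref{reg}) and the counting lemma, so Lemma
\ref{logic} provides $B_9,\dots,B_J$.

Divide the rest of $[0,1]$ into control parts and blocks of the
required sizes. For $i<j$, between block $n$ of $X_i^\pm$ and block
$m$ of $X_j^\pm$, and for all four choices of signs, set
\[
g=\one_{n=m}\ \text{ if }i=0,\qquad g=B_j(n,m)\ \text{ if }i=1,
\qquad g=0\ \text{ if }i\ge2.
\]
Join block $n$ of $X_1^\pm$ to $\{w_n=\pm1\}$, using $w_1$ in place
of $w_0$ when $n=0$. Put $h=c_P$ on $P\times P$ and $h=0$ on all
remaining pairs.

For $j\ne i$, a vertex of $X_i^\pm$ has degree exactly $\mu$ into
$X_j^+\cup X_j^-$. A vertex of $M$ has degree exactly $\mu$ into
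$X_1^+\cup X_1^-$, and a vertex of $X_1^\pm$ is joined to half of
$M$. So the degrees are those of Step 2. All the other conditions
hold by construction, and $\tau(h)=\theta(a)$.
\end{proof}

The restriction on degrees is removed by rounding them, as in
\cite{KLNS}.

\begin{theorem}\label{ground}
For every $\eps>0$ there are rational energies $Q_0\ge0$ and $\tau$
and a finite set $D_0$ with the following property. For every
closed $K\subset\W$ there is a real $\theta$ such that
$A(h)=\{x:d_h(x)\in D_0\}$ has measure at least $1-\eps$ for each
ground state $h$ of $Q_\theta$, and
\[
\{h[A(h)]:Q_\theta(h)=0\}=K.
\]
If $K$ is effectively closed, $\theta$ can be taken rational.
\end{theorem}

\begin{proof}
Take a rational $0<b<\min(\eps/2,1)$, an integer $N\ge2/b$, and
$D=\{0,1/N,\dots,1\}$. Let $K'$ be the set of $u\in\W_D$ for which
$A=\{x:Nd_u(x)\text{ is even}\}$ has measure $1-b$ and $u[A]\in K$.

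On $\W_D$ the indicator of $A$ is an expression. Hence the
conditions $u\in\W_D$ and $|A|=1-b$ define the zero set of a
rational energy, on which each subgraph density of $u[A]$ is a
rational energy of $u$. The inverse counting lemma \cite{L} makes
$u\mapsto u[A]$ a computable map there. So $K'$ is closed, and
effectively closed if $K$ is.

Every $v\in K$ equals $u[A]$ for some $u\in K'$. Place $v$ on a set
$A$ of measure $1-b$. Join each $x\in A$ to $A^c$ with a weight
depending only on $x$, chosen so that $Nd_u(x)$ is even. This is
possible because the weight moves $Nd_u(x)$ through an interval of
length $Nb\ge2$. Then choose a constant value on $A^c\times A^c$
that makes $Nd_u$ odd there. Proposition \ref{sim}, applied to $K'$
with $\kappa=b$, finishes the proof.
\end{proof}

\section{Applications to the zero-temperature limit}

To control entropy we use a family of graphons with degrees in
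$\{0,1/N,\dots,1\}$. For $\rho\in[2/N,1-2/N]$ put
\[
d_\rho(x)=\lceil N\rho-x\rceil/N,\qquad
f_\rho(x,y)=d_\rho(x)+d_\rho(y)-\rho.
\]
Then $\int d_\rho=\rho$ and $|f_\rho-\rho|\le2/N$. For
$\lambda\in[0,1]$ define a graphon with vertex space $[0,1]^2$ by
\begin{equation}\label{family}
v_{\rho,\lambda}\left((x,s),(y,t)\right)=(1-\lambda)f_\rho(x,y)
+\lambda\one_{(s+t\bmod1)<f_\rho(x,y)}.
\end{equation}
Its degree function is $d_\rho(x)$ and its edge density is $\rho$.
Both $v_{\rho,\lambda}$ and $S(v_{\rho,\lambda})$ depend
continuously and computably on $(\rho,\lambda)$, and
$S(v_{\rho,1})=0$.

If $\psi^{e,\beta}$ has a finite limit as $\beta\to\infty$, then the
minimum of $Q$ at density $e$ is zero. By (\ref{cool}) and Jensen's
inequality the limit lies in $[0,S(e)]$. Theorem \ref{entropy}
identifies the only further restriction.

\begin{theorem}\label{entropy}
Let $0<e_0\le e_1<1$ be rational, let $\gamma>0$, and let
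$\varphi:[e_0,e_1]\to\mathbb R$ satisfy
$\gamma\le\varphi(e)\le S(e)-\gamma$. There is an energy $Q$ with
\begin{equation}\label{limit}
\lim_{\beta\to\infty}\psi^{e,\beta}=\varphi(e)\qquad
\text{for all }e\in[e_0,e_1]
\end{equation}
if and only if $\varphi$ is upper semicontinuous. There is a
rational energy with this property if and only if $\varphi$ is
upper semicomputable. In both cases $Q$ can be taken of the form
(\ref{Qtheta}), with $Q_0$ and $\tau$ depending only on $e_0$,
$e_1$ and $\gamma$.
\end{theorem}

\begin{proof}
Suppose that (\ref{limit}) holds. By (\ref{cool}), the set
$\{\varphi\ge r\}$ is the intersection of $[e_0,e_1]$ with the image
of $\{h:Q(h)=0,\ S(h)\ge r\}$ under $h\mapsto e(h)$. It is therefore
closed, and it is effectively closed uniformly in $r$ if $Q$ is
rational.

For the converse, apply Proposition \ref{sim} with
$D=\{0,1/N,\dots,1\}$, and put $\rho(e)=(e-c_1)/(1-\kappa)^2$. Since
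$0\le c_1\le2\kappa$, we may take $N$ so large and $\kappa\le\gamma$
so small that for all $e\in[e_0,e_1]$,
\[
\rho(e)\in[2/N,1-2/N],\qquad
(1-\kappa)^2S(v_{\rho(e),0})\ge S(e)-\gamma.
\]
The function
$\Sigma(e,\lambda)=(1-\kappa)^2S(v_{\rho(e),\lambda})+c_2$ is
continuous and computable, and
$\Sigma(e,1)\le\varphi(e)\le\Sigma(e,0)$. Let
\[
K=\{v_{\rho(e),\lambda}:e\in[e_0,e_1],\ \lambda\in[0,1],\
\Sigma(e,\lambda)\le\varphi(e)\}.
\]
This set is closed if $\varphi$ is upper semicontinuous, and
effectively closed if $\varphi$ is upper semicomputable. Write
$K=K(a)$, with $a$ of the form $a^p$ in the second case, and take
$Q=Q_{\theta(a)}$.

By (\ref{eS}), the entropies of the ground states of density $e$
are exactly those values $\Sigma(e,\lambda)$ that do not exceed
$\varphi(e)$. By the intermediate value theorem the largest is
$\varphi(e)$, and (\ref{cool}) gives (\ref{limit}).
\end{proof}

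Taking $e_0=e_1=e$, we obtain the analogue for graphs of the
theorem of Hochman and Meyerovitch: at a rational density
$e\in(0,1)$, the finite limits of $\psi^{e,\beta}$ for rational
energies are exactly the upper semicomputable numbers in
$[0,S(e)]$. The endpoint $S(e)$ comes from $Q=0$. The endpoint $0$
comes from $Q=e^2-t(C_4,\cdot)$, because
\begin{equation}\label{c4bound}
t(C_4,h)\le\left(\iint h^2\right)^2\le e(h)^2,
\end{equation}
with equality throughout for a clique plus isolated vertices.

The same freedom is present under hard constraints, and it is not
confined to the boundary of the attainable region. Put
\[
s(e,q)=\max\{S(h):e(h)=e,\ Q(h)=q\}.
\]

\begin{corollary}\label{micro}
Let $\varphi$ be as in Theorem \ref{entropy} and upper
semicontinuous. There is an energy $Q$, rational if $\varphi$ is
upper semicomputable, such that $[e_0,e_1]\times\{0\}$ lies in the
interior of $\{(e(h),Q(h)):h\in\W\}$ and $s(e,0)=\varphi(e)$ on
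$[e_0,e_1]$.
\end{corollary}

\begin{proof}
Take $Q_\theta$ from the last proof and a rational
$0<\eta<\min(\gamma^2,1-e_1)$. Let $Q=Q_\theta R$, where
$R(h)=(1-\eta)^2e(h)^2-t(C_4,h)$. If $R(h)=0$, then (\ref{c4bound})
gives $\iint h(1-h)\le\eta$. Since $S(t)\le\sqrt{t(1-t)}$, it
follows that $S(h)\le\sqrt\eta<\gamma$. The zeros of $R$ therefore
do not affect the maximum, and $s(e,0)=\varphi(e)$.

For $0<e<1-\eta$, $R$ is positive at the constant graphon of
density $e$ and negative at the clique of density $e$. The energy
$Q_\theta$ is positive at both, since its ground states have more
than two distinct degrees. Interpolating between the two graphons
gives the claim about the interior.
\end{proof}

We turn to typical graphs. For lattice models it is known that a
sequence of ever weaker preferences can make the Gibbs state
oscillate forever \cite{ER} \cite{CH}, and \cite{GST} produces such
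oscillations by computation. For graphs, one model can come close
to every possible limit.

\begin{theorem}\label{chaos}
Let $0<e_0\le e_1<1$ and $\eps>0$. There is a rational energy with
the following properties.
\begin{itemize}
\item[(i)] For every graphon $f$ with $e(f)\in[e_0,e_1]$, there are
arbitrarily large $\beta$ for which every maximizer $h$ of
(\ref{var}) at density $e(f)$ satisfies $\delta_\square(h,f)<\eps$.
\item[(ii)] For every $e\in[e_0,e_1]$, the set of $\beta$ at which
the maximizer of (\ref{var}) is not unique is unbounded.
\end{itemize}
\end{theorem}

The idea is that finite graphs are dense in $\W$ and have zero
entropy, so a small reservoir of entropy decides which of them is
preferred. We let the program change its preference each time it
has verified that the model obeys it. This avoids any estimate of
the model at positive temperature.

\begin{proof}
We may assume that $\eps$ is rational and $4\eps<e(1-e)$ on
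$[e_0,e_1]$.

\medskip\noindent\emph{The candidates.}
Fix a small rational $0<b<\eps/8$. For a finite graph $G$, let
$I_G$ be the closed interval with center $(1-b)^2e(G)+b^2/2$ and
radius $b^2/10$. Given $f$ as in (i), mix it with the constant $1$
to raise its density to $(e(f)-b^2/2)/(1-b)^2$. This changes $f$ by
$O(b)$, uniformly in $f$, and makes it bounded away from zero. If
$b$ is small enough, a large sample from the result is a connected
graph $G$ with $\delta_\square(f,G)<\eps/2$ and with $e(f)$ in the
interior of $I_G$. These conditions are open in $f$. By
compactness, finitely many connected graphs $G_1,\dots,G_L$,
distinct in $\W$, serve for all $f$. Write $I_i=I_{G_i}$.

Take $N=16$ in (\ref{family}). For $\rho\in[1/4,3/4]$ and
$\lambda\in[0,1]$, let $u_{i,\rho,\lambda}$ be the disjoint union of
$G_i$ on a set of measure $1-b$ and $v_{\rho,\lambda}$ on a set of
measure $b$. Then
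\[
e(u_{i,\rho,\lambda})=(1-b)^2e(G_i)+b^2\rho,\qquad
S(u_{i,\rho,\lambda})=b^2S(v_{\rho,\lambda}).
\]
All these graphons have degrees in one finite set $D$ of rationals.
Apply Proposition \ref{sim} with $\kappa<\eps/8$ so small that every
$e\in I_i$ equals $(1-\kappa)^2e(u_{i,\rho,\lambda})+c_1$ for some
$\rho\in[1/4,3/4]$. Say that a ground state has type $i$ if its
main part is some $u_{i,\rho,\lambda}$. Its distance from $G_i$ is
then at most $2(b+\kappa)<\eps/2$.

Fix a rational $0<s_*\le S(1/8)$. For each $\rho$, the function
$\lambda\mapsto S(v_{\rho,\lambda})$ takes every value in
$[0,s_*]$. For a rational vector $s\in(0,s_*]^L$ put
\[
K_s=\{u_{i,\rho,\lambda}:S(v_{\rho,\lambda})\le s_i\}.
\]
This set is effectively closed, uniformly in $s$.

\medskip\noindent\emph{The procedure.}
Given a number $p$, form the rational energy $Q=Q_{\theta(a^p)}$
and start with $s=(s_*,\dots,s_*)$. At stage $j=1,2,\dots$, let
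$i\equiv j\pmod L$, and replace $s_{i'}$ by $\min(s_{i'},s_i/2)$ for
every $i'\ne i$. Then search for an integer $\beta\ge j$ and a
rational $r$ such that
\begin{equation}\label{cert}
\max_{h\in F_i}\left(S(h)-\beta Q(h)\right)<r,\qquad
\psi^{e,\beta}>r\ \text{ for all }e\in I_i,
\end{equation}
where $F_i=\{h:e(h)\in I_i,\ \delta_\square(h,G_i)\ge\eps/2\}$. When
such a pair is found, go on to the next stage. In parallel, for
each vector $s$ that has appeared, list rational balls whose union
is the complement of $K_s$.

The search makes sense because (\ref{cert}), when true, can be
confirmed in finite time. For the first inequality this is upper
semicomputability of the maximum. For the second, suppose
$\psi^{e,\beta}>r$. Mix a maximizer slightly with the constant $e$
and approximate it in $L^1$, where $S-\beta Q$ is continuous. This
gives a step graphon $v$ with rational data and a rational
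$\delta>|e(v)-e|$ such that, for all $|t|\le\delta$, $v+t$ is a
graphon with $S(v+t)-\beta Q(v+t)>r$. The last property can be
confirmed numerically, and finitely many of the intervals
$(e(v)-\delta,e(v)+\delta)$ cover $I_i$.

By Kleene's recursion theorem \cite{R}, there is a $p$ such that
program $p$ lists exactly the balls that the procedure lists on
input $p$. Fix this $p$ and its energy $Q$. Then $K(a^p)$ is the
intersection of the sets $K_s$ over the vectors $s$ that appear.

\medskip\noindent\emph{Every stage ends.}
Suppose that stage $j$ does not end, and let $i$ and $s$ be its
index and vector. Then $K(a^p)=K_s$. Put
$\sigma=(1-\kappa)^2b^2s_i+c_2$. For each $e\in I_i$ there is a
ground state of type $i$ with density $e$ and entropy $\sigma$, so
$\psi^{e,\beta}\ge\sigma$ for all $\beta$. A ground state in $F_i$
does not have type $i$, so its entropy is at most
$(1-\kappa)^2b^2s_i/2+c_2<\sigma$. By (\ref{cool}), (\ref{cert})
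holds for some rational $r<\sigma$ and all large $\beta$. The
search therefore succeeds, a contradiction.

Hence for each $i$ there are arbitrarily large $\beta$ satisfying
(\ref{cert}). At such $\beta$, every maximizer with density in $I_i$
lies within $\eps/2$ of $G_i$. This proves (i).

For (ii), fix $e$ and let $Z_i$ be the compact set of ground states
of type $i$ and density $e$. Their union is nonempty, since every
$u_{i,\rho,1}$ lies in every $K_s$. They are pairwise disjoint,
since $G_i$ is recovered as the largest connected component of the
main part. Choose disjoint open neighborhoods $O_i$ of $Z_i$ with
$O_i$ contained in the $\eps$-ball around $G_i$. For large $\beta$
all maximizers lie in $\bigcup_iO_i$.

If the maximizer were unique for all large $\beta$, it would depend
continuously on $\beta$, because limits of maximizers are
maximizers. It would then stay in a single $O_i$. By (i), any two
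graphons of density $e$ would be within $4\eps$ of each other. But
the constant and the clique are at distance at least
$e(1-e)>4\eps$.
\end{proof}

In particular this model has infinitely many phase transitions at
every density in $[e_0,e_1]$. They are transitions in the sense of
coexisting maximizers; we have not shown that $\psi^{e,\beta}$ is
singular at each of them.

\section{Existence of a phase transition}

We return to the question with which \cite{KY} begins: does a given
constrained model have a phase transition at all? The argument
used there for repulsive models extends to a criterion for every
energy, but the criterion cannot be checked mechanically. For
quantum spin systems there are results of a similar kind
\cite{BCW}. This section does not need Proposition \ref{sim}. It
relies on the theorem of Hatami and Norine \cite{HN}: no algorithm
decides, given graphs $H_i$ and integers $q_i$, whether
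$\sum_iq_it(H_i,G)\ge0$ for all finite graphs $G$.

\begin{theorem}\label{undecidable}
Fix $e\in(0,1)$. The function $\beta\mapsto\psi^{e,\beta}$ is
analytic on $(0,\infty)$ if and only if the constant graphon $e$
minimizes $Q$ among graphons of density $e$. In that case the
constant is the unique maximizer for every $\beta$. If $e$ is
rational, no algorithm decides from a rational energy whether this
happens.
\end{theorem}

\begin{proof}
Write $h=e+k$ with $\iint k=0$, and expand
\[
t(H,h)=\sum_{F\subset E(H)}e^{|E(H)|-|F|}\,t(F,k).
\]
If $F$ is a nonempty matching, its term vanishes. If $F$ contains
two adjacent edges, then
$|t(F,k)|\le t(K_{1,2},|k|)\le\|k\|_2^2$. So
$|Q(h)-Q(e)|\le C\|k\|_2^2$ for some $C>0$. On the other hand
$S(e)-S(h)\ge\|k\|_2^2$, because $S''\le-2$. Hence
\begin{equation}\label{line}
\psi^{e,\beta}=S(e)-\beta Q(e)
\end{equation}
for $\beta\le1/C$. If the constant minimizes $Q$, then it is the
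unique maximizer and (\ref{line}) holds for all $\beta$. Otherwise
(\ref{line}) fails for large $\beta$, and $\psi^{e,\beta}$ is not
analytic.

Now let $R=\sum_iq_it(H_i,\cdot)$ with integer $q_i$. After adding
isolated vertices, all $H_i$ have vertex set $\{1,\dots,m\}$. Put
$\omega(x)=(d_h(x)-e)^2$ and define the rational energy
\[
Q(h)=\sum_iq_i\int\prod_{jl\in E(H_i)}h(x_j,x_l)
\prod_{j=1}^m\omega(x_j)\,dx_1\cdots dx_m.
\]
It vanishes at the constant graphon $e$. When $\int\omega>0$, it is
$(\int\omega)^m$ times the value of $R$ at $h$ with vertex measure
proportional to $\omega$. So if $R\ge0$ on finite graphs, and hence
on all graphons, then the constant minimizes $Q$.

Suppose instead that $R(G)<0$ for a finite graph $G$. Place $G$ on a
set $A$ of small measure. Join each $x\in A$ to $A^c$ with a weight
depending only on $x$, chosen so that half of $A$ has degree
$e+\delta$ and the other half has degree $e-\delta$. Choose a
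constant value on $A^c\times A^c$ so that the vertices of $A^c$ have
degree $e$. For small $|A|$ and $\delta>0$ all the new values are
close to $e$, so this defines a graphon $h$. It has density $e$, and
$Q(h)=(|A|\delta^2)^mR(G)<0$.

Thus the model with energy $Q$ has a phase transition exactly when
$R$ is negative on some finite graph, which is undecidable.
\end{proof}

\end{document}
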